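\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}

\newcommand\FF{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\cA{\mathcal{A}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\cI{\mathcal{I}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cV{\mathcal{V}}
\newcommand\cW{\mathcal{W}}
\newcommand\frp{\mathfrak{p}}

\newcommand\Fl{\textup{Fl}}
\newcommand\Fr{\textup{Fr}}
\newcommand\id{\textup{id}}
\newcommand\Red{\textup{Red}}
\newcommand\Sht{\textup{Sht}}
\DeclareMathOperator{\Spec}{Spec}
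\DeclareMathOperator{\Sym}{Sym}

\newcommand\ov{\overline}
\newcommand\ot{\otimes}
\newcommand\kb{\overline{k}}
\newcommand{\pow}[1]{[\![#1]\!]}
\newcommand{\lau}[1]{(\!(#1)\!)}
\newcommand{\tw}[1]{{}^{\tau}#1}

\title{Reductions of a Shtuka form a finite scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Breutmann, later reproved by Yun: if a Bruhat-Tits group scheme $\cH$ over a curve is a closed subgroup of a smooth affine group scheme $\cG$, then $\Sht^{r}_{\cH}\to \Sht^{r}_{\cG}$ is schematic, finite and unramified. Unlike the two earlier proofs, ours does not use Ansch\"utz's extension theorem for parahoric torsors.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Many of the cycles on moduli stacks of Shtukas whose intersection numbers are related to derivatives of $L$-functions come from subgroups. The Heegner-Drinfeld cycles of \cite{YZ} are the basic example. In general, a closed subgroup $\cH\subset\cG$ over a curve $X$ gives a map
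$$\theta^{r}: \Sht^{r}_{\cH}\to\Sht^{r}_{\cG},$$
and one wants to push cycles forward along it. This requires $\theta^{r}$ to be proper. That is not a formal matter, because even after the modifications are bounded, $\Sht^{r}_{\cH}$ is usually not proper over $X^{r}$.

\subsection{Result and proof outline}
When $\cH$ is a Bruhat-Tits group scheme, $\theta^{r}$ is schematic, finite and unramified. This is due to Breutmann \cite[Theorem 3.26]{Br} (for fixed legs in the first version, and in general in the revised version reported in \cite{Yun}). A second proof was given by Yun \cite{Yun}. Both rest on Ansch\"utz's theorem \cite{An} that parahoric torsors extend from the punctured spectrum of $\cO_{C}\pow{t}$, for $C$ a perfect non-archimedean field. The proof of that theorem in \cite{An} uses cases of Serre's conjecture II and perfectoid methods. Yun's proof also uses theorems of Alper and Seshadri from invariant theory, representability results for stacks of bundles, and several auxiliary moduli stacks.

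The proof in this paper needs none of these. Beyond standard algebraic geometry it has two inputs, on both of which the earlier proofs depend: Steinberg's vanishing theorem and the ind-properness of affine flag varieties.

We work directly with a fiber $Z\to S$ of $\theta^{r}$, which classifies the $\cH$-reductions of one $\cG$-Shtuka over $S$. Linear algebra shows that $\cH$ is the stabilizer of a vector, and it follows that $Z$ is a scheme of finite type. It is unramified because Frobenius kills square-zero ideals. For properness, we must extend a reduction from the generic fiber of the surface $X\times\Spec\ov{\FF}_{q}\pow{\pi}$ to the whole surface. This takes two steps.
\begin{enumerate}
\item {\em Codimension one.} Along the special fiber, the reduction meets the boundary of a compactification of the homogeneous space with some multiplicity $m$. Frobenius invariance gives $m=qm$, so $m=0$.
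\item {\em Codimension two.} The reduction is defined over the function field of a curve, so by Steinberg's theorem it becomes generically trivial after a finite extension of $\ov{\FF}_{q}\lau{\pi}$. For generically trivial torsors the local extension problem has a short direct solution.
\end{enumerate}
Step (2) is what makes \cite{An} unnecessary: we never have to treat arbitrary torsors on a punctured formal neighborhood.

Several ingredients are borrowed. Lemma \ref{l:stab} combines Chevalley's construction over a Dedekind base (see \cite[Proposition 1.3]{PR} and \cite[\S3]{Bro}) with the device of cancelling a character from the theory of observable subgroups \cite{BHM}. Schemes of sections and the Frobenius argument for unramifiedness are standard in this subject, see \cite{AH,Br}. Comparing a valuation with its Frobenius pullback is also a familiar device; here it replaces the projectivization argument of \cite[Proposition 4.2]{Yun}. In Lemma \ref{l:triv}, the passage to a Borel subgroup follows \cite[\S1.4]{KP} and \cite{An}, and the treatment of tori is a simple case of the permutation module method of \cite{CS}. Ind-properness is used as in \cite{Br} and \cite[Proposition 3.7]{Yun}.

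\section{Definitions and statements}

Throughout, $k=\FF_{q}$, and $X$ is a geometrically connected smooth projective curve over $k$ with function field $F$. We fix a smooth affine $X$-group scheme $\cG$ and a smooth closed subgroup scheme $\cH\subset\cG$. Their generic fibers are denoted by $G$ and $H$.

\subsection{Shtukas}
For a $k$-scheme $S$, let $\tau=\id_{X}\times\Fr_{S}$, where $\Fr_{S}$ is the $q$-power Frobenius, and write $\tw{(-)}$ for pullback by $\tau$. The stack $\Sht^{r}_{\cG}$ assigns to $S$ the groupoid of the following data:
\begin{itemize}
\item points $x_{1},\dots,x_{r}\in X(S)$, with graphs $\Gamma(x_{i})\subset X\times S$;
\item right $\cG$-torsors $\cE_{0},\dots,\cE_{r}$ over $X\times S$;
\item isomorphisms $f_{i}:\cE_{i-1}\to\cE_{i}$ defined away from $\Gamma(x_{i})$, and an isomorphism $\iota:\cE_{r}\to\tw{\cE_{0}}$ defined everywhere.
\end{itemize}
Extension of structure group defines $\theta^{r}:\Sht^{r}_{\cH}\to\Sht^{r}_{\cG}$.

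\subsection{Bruhat-Tits group schemes}
From now on we assume that $\cH$ is a {\em Bruhat-Tits group scheme}. This means that $H$ is connected reductive and that $\cH$ is parahoric over the completed local ring at each closed point of $X$. (The second condition is automatic wherever $\cH$ is reductive.) No further assumption is made on $\cG$.

\begin{theorem}[Breutmann {\cite{Br}}; see {\cite[Theorem 2.5]{Yun}}]\label{th:main}
For every $r\ge0$, the map $\theta^{r}$ is schematic, finite and unramified. That is, for any scheme $S$ with a map to $\Sht^{r}_{\cG}$, the fiber product $S\times_{\Sht^{r}_{\cG}}\Sht^{r}_{\cH}$ is a finite unramified $S$-scheme.
\end{theorem}

The statement over any bounded part $\Sht^{r,\le\mu}_{\cG}$ follows by base change. Here are the two inputs to the proof.

\begin{theorem}[Steinberg {\cite[Theorem 1.9]{St}}, Borel-Springer {\cite[8.6]{BS}}]\label{th:St}
Let $\kappa\supset k$ be an algebraically closed field. Over the function field $\kappa(X)$, the group $H$ has a Borel subgroup, and every $H$-torsor is trivial.
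\end{theorem}

For the second, let $t$ be a local parameter at a point $z\in X(\kb)$. The affine flag variety $\Fl_{z}=L_{z}\cH/L^{+}_{z}\cH$ sends a $\kb$-algebra $A$ to the set of isomorphism classes of pairs $(\cF,a)$, where $\cF$ is an $\cH$-torsor over $A\pow{t}$ and $a\in\cF(A\lau{t})$; see \cite[\S\S1.2--1.3]{Zhu}.

\begin{theorem}[Pappas-Rapoport {\cite{PR}}, Richarz {\cite[Theorem A]{Ri}}]\label{th:Fl}
The functor $\Fl_{z}$ is an ind-proper ind-scheme over $\kb$.
\end{theorem}

\section{Reductions of bundles}

A {\em representation} of $\cG$ is a vector bundle $\cW$ on $X$ with a linear $\cG$-action. Its twist by a $\cG$-torsor $\cE$ is written $\cW_{\cE}$. All stabilizers are scheme-theoretic.

\begin{lemma}\label{l:stab}
There are a representation $\cW$ of $\cG$ and a global section $w$ of $\cW$ whose stabilizer is $\cH$.
\end{lemma}
\begin{proof}
We first realize $\cH$ as the stabilizer of a line. Let $\cI\subset\cO_{\cG}$ be the ideal of $\cH$. Under right translation, $\cO_{\cG}$ is a directed union of representations \cite[Lemma 3.1]{Bro}. Choose one of them, $\cV_{0}$, such that $\cV_{1}=\cV_{0}\cap\cI$ generates $\cI$. As the kernel of $\cV_{0}\to\cO_{\cH}$, with $\cH$ flat, $\cV_{1}$ is an $\cH$-stable subbundle, say of rank $d$. Conversely, if a point $g$ of $\cG$ (with values in any $X$-scheme) preserves $\cV_{1}$, then $f(g)=(gf)(1)=0$ for all local sections $f$ of $\cV_{1}$, so $g$ lies in $\cH$. By the Pl\"ucker embedding, $\cH$ is therefore the stabilizer of the line subbundle
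$$\cL=\wedge^{d}\cV_{1}\subset\cV:=\wedge^{d}\cV_{0}.$$

Next we cancel the character $\chi$ by which $H$ acts on $\cL_{F}$. Let $C$ be the maximal central torus of $H$, and let $V'\subset\cV_{F}^{\vee}$ be the subspace on which $C$ acts by $\chi^{-1}$. It is $H$-stable. Its dimension $n$ is positive, since $\chi|_{C}$ is a weight of $\cV_{F}$. A character of the connected reductive group $H$ is determined by its restriction to $C$, so $H$ acts on $\wedge^{n}V'$ by $\chi^{-n}$. Let $\cL'\subset\wedge^{n}\cV^{\vee}$ be the line subbundle with generic fiber $\wedge^{n}V'$, and put
$$\cM=\cL^{\ot n}\ot\cL'\subset\cV^{\ot n}\ot\wedge^{n}\cV^{\vee}.$$
Then $H$ fixes $\cM_{F}$ pointwise, so by flatness $\cH$ fixes $\cM$ pointwise. By the Segre embedding, a point of $\cG$ preserving $\cM$ preserves $\cL$, and so lies in $\cH$. Take $\cW=\cV^{\ot n}\ot\wedge^{n}\cV^{\vee}\ot\cM^{-1}$, with trivial action on the last factor, and let $w$ be the section given by the inclusion of $\cM$.
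\end{proof}

\subsection{The scheme of reductions}\label{ss:red}
Fix $(\cW,w)$ as in the lemma. A {\em reduction} of a $\cG$-torsor $\cE$ is an $\cH$-subtorsor $\cF\subset\cE$, or equivalently a section of the algebraic space $\cE/\cH$. The vector $w$ defines a monomorphism of finite type
\begin{equation}\label{mono}
\cE/\cH\to\cW_{\cE}.
\end{equation}
Such a map is separated and quasi-finite. By Zariski's main theorem \cite[Tags 03XX, 02LR]{Stacks}, $\cE/\cH$ is thus a scheme, quasi-affine and of finite type over the base of $\cE$.

We shall use the following observation twice.
\begin{itemize}
\item[($*$)] Let $P$ be a $k$-scheme and $D\subset X\times P$ a closed subscheme. The condition on a $P$-scheme $P'$ that $X\times P'$ map into $D$ is represented by a closed subscheme of $P$.
\end{itemize}
Indeed, on affine charts, expand the equations of $D$ in a $k$-basis of the functions on the chart of $X$. The coefficients generate the required ideal.

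\begin{lemma}\label{l:red}
Let $S$ be an affine scheme of finite type over $k$, and $\cE$ a $\cG$-torsor over $X\times S$. The functor sending an $S$-scheme $S'$ to the set of reductions of $\cE|_{X\times S'}$ is represented by a separated $S$-scheme $\Red(\cE)$ of finite type.
\end{lemma}
\begin{proof}
Being quasi-affine and of finite type, $\cE/\cH$ is locally closed in $\Spec\Sym(\cA)$ for some coherent sheaf $\cA$ on $X\times S$. Write $\cA$ as a quotient of a vector bundle $\cN^{\vee}$. Then $\cE/\cH$ is the intersection of an open and a closed subscheme of the total space of $\cN$. By cohomology and base change, the sections of $\cN$ are represented by the kernel of a map of vector bundles on $S$, which is an affine scheme of finite type. For a section, landing in the open subscheme is an open condition because $X$ is proper. Landing in the closed subscheme is a closed condition by ($*$).
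\end{proof}

\subsection{Extending reductions}
Put $R=\kb\pow{\pi}$, $K=\kb\lau{\pi}$ and $X_{R}=X\times\Spec R$. A closed point of $X_{R}$ is a point $z\in X(\kb)$ of the special fiber. If $t$ is a local parameter of $X_{\kb}$ at $z$, the completed local ring of $X_{R}$ at $z$ is $R\pow{t}$.

\begin{lemma}\label{l:triv}
Let $\Lambda=R\lau{t}=\kb\pow{\pi,t}[1/t]$, with fraction field $L$. An $H$-torsor $\cF$ over $\Lambda$ with $\cF(L)\neq\varnothing$ is trivial.
\end{lemma}
\begin{proof}
The ring $\Lambda$ is factorial of dimension one, hence a principal ideal domain. Let $E=\kb\lau{t}$. Any finite extension $E'$ of $E$ has the form $\kb\lau{t'}$, so $\Lambda\ot_{E}E'=R\lau{t'}$ is a principal ideal domain as well.

By Theorem \ref{th:St}, $H_{E}$ has a Borel subgroup $B$. Let $N$ be its unipotent radical and $T=B/N$. A point of $\cF(L)$ gives an $L$-point of the proper $\Lambda$-scheme $\cF/B$, which extends to a $\Lambda$-point. Thus $\cF$ contains a $B$-torsor $\cF_{B}$ having an $L$-point. Since $N$ is an iterated extension of vector groups, $N$-torsors over $\Lambda$ are trivial. So it suffices to find a $\Lambda$-point of the $T$-torsor $\cP=\cF_{B}/N$, given a point $p\in\cP(L)$.

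Let $E'/E$ be a finite Galois extension splitting $T$, with group $\Delta$. Let $\Lambda'=\Lambda\ot_{E}E'$, with fraction field $L'$. Consider a maximal ideal $\frp\subset\Lambda'$ with stabilizer $\Delta_{\frp}$. By Galois descent, $\frp$ is extended from the principal ideal domain $\Lambda\ot_{E}(E')^{\Delta_{\frp}}$, so it has a generator fixed by $\Delta_{\frp}$. Choose such a generator for one $\frp$ in each $\Delta$-orbit. Their $\Delta$-translates contain exactly one generator of each maximal ideal, so they generate a $\Delta$-stable subgroup $\Pi$ with $L'^{\times}=\Lambda'^{\times}\times\Pi$. Tensoring with the cocharacter lattice $M$ of $T_{E'}$ gives a $\Delta$-equivariant decomposition
$$T(L')=T(\Lambda')\times(M\ot\Pi).$$
The set $\cP(\Lambda')$ is nonempty, because line bundles on $\Spec\Lambda'$ are trivial. It is therefore a $T(\Lambda')$-orbit in $\cP(L')$, and it meets $p\cdot(M\ot\Pi)$ in exactly one point. Both sets are $\Delta$-stable, so this point is fixed by $\Delta$ and lies in $\cP(\Lambda)$.
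\end{proof}

\begin{prop}\label{p:ext}
Let $\cE$ be a $\cG$-torsor over $X_{R}$, and let $\Omega\subset X_{R}$ be the complement of finitely many closed points. If a reduction $\cF$ of $\cE|_{\Omega}$ is a trivial $H$-torsor at the generic point, then it extends to a reduction of $\cE$.
\end{prop}
\begin{proof}
Let $s:\Omega\to\cE/\cH$ be the section given by $\cF$. Since $\cE/\cH$ is separated and of finite type, it suffices to extend $s$ to $\Spec\cO_{X_{R},z}$ for each $z\notin\Omega$.

Both $\Spec R\lau{t}$ and $\Spec K\pow{t}$ map to $\Omega$. Lemma \ref{l:triv} provides $a\in\cF(R\lau{t})$, and $(\cF|_{K\pow{t}},a)$ is then a $K$-point of $\Fl_{z}$. By Theorem \ref{th:Fl} it extends to an $R$-point $(\cF',a')$. By Hensel's lemma $\cF'$ has a section over $R\pow{t}$, which we write as $a'h$ with $h\in H(R\lau{t})$. Since $(\cF',a')$ and $(\cF,a)$ are isomorphic over $K\pow{t}$, the point $ah$ lies in $\cF(K\pow{t})$. Now $\cE$ is affine over $X_{R}$, and $R\lau{t}\cap K\pow{t}=R\pow{t}$ inside $K\lau{t}$. Therefore
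$$ah\in\cE(R\lau{t})\cap\cE(K\pow{t})=\cE(R\pow{t}).$$

The image of $ah$ in $\cE/\cH$ is an $R\pow{t}$-point which agrees with $s$ over $R\lau{t}$. As $R\pow{t}$ is local, this point factors through an affine open subset of $\cE/\cH$. Functions on that subset pull back to elements of $R\pow{t}\cap K(X)$, which equals $\cO_{X_{R},z}$ by faithful flatness of completion. Hence $s$ extends to $\Spec\cO_{X_{R},z}$.
\end{proof}

\section{Finiteness of special cycles}

\subsection{Reductions of a Shtuka}
Fix a $\cG$-Shtuka $(x_{\bullet},\cE_{\bullet},f_{\bullet},\iota)$ over $S$, and let $Z=S\times_{\Sht^{r}_{\cG}}\Sht^{r}_{\cH}$. Theorem \ref{th:main} is local on $S$, and a Shtuka consists of finitely presented data. We may therefore assume that $S$ is affine and of finite type over $k$.

By definition, for an $S$-scheme $S'$, the groupoid $Z(S')$ is the set of tuples of sections $s_{i}:X\times S'\to\cE_{i}/\cH$, for $0\le i\le r$, such that
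\begin{equation}\label{eqs}
f_{i}(s_{i-1})=s_{i}\ \text{ away from }\Gamma(x_{i})\quad(1\le i\le r),\qquad \iota(s_{r})=\tw{s_{0}}.
\end{equation}

\begin{prop}\label{p:unr}
The functor $Z$ is a separated unramified $S$-scheme of finite type.
\end{prop}
\begin{proof}
Note that $\Gamma(x_{i})$ is an effective Cartier divisor after any base change, so its complement is always schematically dense.

Let $P=\Red(\cE_{0})\times_{S}\dots\times_{S}\Red(\cE_{r})$, which is separated and of finite type by Lemma \ref{l:red}. Over $X\times P$, let $w_{i}$ be the image of the universal section $s_{i}$ under the monomorphism \eqref{mono}. For $n$ large, $f_{i}(w_{i-1})-w_{i}$ extends to a global section of $\cW_{\cE_{i}}(n\Gamma(x_{i}))$. The equations \eqref{eqs} say that these sections and $\iota(w_{r})-\tw{w_{0}}$ vanish. By ($*$), $Z$ is a closed subscheme of $P$.

Let $S'_{0}\subset S'$ be defined by a square-zero ideal. Then $\Fr_{S'}$ factors through $S'_{0}$. So for a point $(s_{i})\in Z(S')$, the section $\tw{s_{0}}$ depends only on $s_{0}|_{X\times S'_{0}}$. By \eqref{eqs} and the separatedness of $\cE_{i}/\cH$, the section $\tw{s_{0}}$ determines $s_{r},s_{r-1},\dots,s_{0}$ in turn. Thus $Z(S')\to Z(S'_{0})$ is injective, and $Z$ is unramified over $S$.
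\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
By Proposition \ref{p:unr} and Zariski's main theorem, $Z$ is a dense open subscheme of a finite $S$-scheme $\ov{Z}$. If $Z\neq\ov{Z}$, choose an integral curve in $\ov{Z}$ meeting both $Z$ and its complement. It yields a map $\Spec R\to\ov{Z}$ sending only the generic point into $Z$. Since $\ov{Z}$ is separated, it is enough to prove the following: given $\Spec R\to S$, every point $(s_{i})\in Z(K)$ over it extends to a point of $Z(R)$, after a finite extension of $K$. Such an extension is again a Laurent series field over $\kb$, and we keep the notation $K$, $R$, $\pi$ for it.

It suffices to extend each $s_{i}$ from $X_{K}$ to $X_{R}$, since \eqref{eqs} then holds by density. At the generic point of $X_{K}$, the $f_{i}$ identify the reductions $s_{i}$ with a single $H$-torsor over $K(X)$. By Theorem \ref{th:St} this torsor is trivial over $\ov{K}(X)$. After a finite extension of $K$ we may assume that it is trivial over $K(X)$.

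Let $\cO$ be the local ring of $X_{R}$ at the generic point of the special fiber. If $s_{i}$ extends to $\Spec\cO$, then it is defined away from finitely many closed points of $X_{R}$, and Proposition \ref{p:ext} extends it to $X_{R}$. It remains to extend $s_{i}$ to $\Spec\cO$.

The ring $\cO$ is a discrete valuation ring containing $F$, with uniformizer $\pi$. The map $\tau$ induces a local $F$-algebra endomorphism of $\cO$ which sends $\pi$ to $\pi^{q}$. The graphs $\Gamma(x_{i})$ miss $\Spec\cO$. So over $\cO$ the $f_{i}$ identify all the $\cE_{i}$ with one $G$-torsor $\cE$, and all the $s_{i}$ with one point $s\in(\cE/H)(K(X))$. We are left with an isomorphism $\iota:\cE\to\tw{\cE}$ over $\cO$ such that $\iota(s)=\tw{s}$.

Over the field $F$, the orbit of $w$ identifies $G/H$ with a locally closed subscheme of $\cW_{F}\subset\PP(\cW_{F}\oplus F)$. Let $Y$ be its closure in this projective space, and let $\partial=Y\setminus(G/H)$, both with the reduced structure. They are $G$-stable since $G$ is smooth. Twisting by $\cE$ gives projective $\cO$-schemes $\partial_{\cE}\subset Y_{\cE}$ with $Y_{\cE}\setminus\partial_{\cE}=\cE/H$. By properness, $s$ extends to $\ov{s}\in Y_{\cE}(\cO)$. The ideal of $\partial_{\cE}$ pulls back along $\ov{s}$ to a nonzero ideal $(\pi^{m})$ of $\cO$. Hence the ideal of $\tw{\partial_{\cE}}$ pulls back along $\tw{\ov{s}}$ to $(\pi^{qm})$. On the other hand, $\iota$ carries $\partial_{\cE}$ to $\tw{\partial_{\cE}}$, and by separatedness it carries $\ov{s}$ to $\tw{\ov{s}}$. Therefore
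$$m=qm.$$
So $m=0$, which means that $\ov{s}$ lands in $\cE/H$. This is the required extension.
\qed

\end{document}
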